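\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tf}{\mathrm{Tf}}
\newcommand{\Zg}{\mathrm{Zg}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline}

\title[Maranda's theorem for pure-injective modules]{Short proofs of Maranda's theorem for pure-injective modules and of duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gregory extended Maranda's theorem from lattices over an order to reduced torsion-free pure-injective modules. We give a short proof, with the same bound on the exponent. The approximate lifts of a homomorphism given modulo $\pi^k$ are the sections of one short exact sequence, and the classical argument for lattices says that this sequence is pure.

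The same lifting shows that reduction modulo $\pi^k$ preserves pure-injective hulls of torsion-free modules. We also give a direct proof of Gregory's duality between the torsion-free parts of the left and right Ziegler spectra of an order over a Dedekind domain.
\end{abstract}

\maketitle

\section{Introduction}

Fix a discrete valuation domain $R$ with uniformiser $\pi$ and fraction field $Q$, and an $R$-order $\Lambda$ in a separable $Q$-algebra. Some power of $\pi$ annihilates $\Ext^1_\Lambda(L,L')$ for all $\Lambda$-lattices $L,L'$. Let $\pi^{k_0}$ be the least such power. By Maranda's theorem \cite[30.14, 30.19]{CR}, if $k\geq k_0+1$ then a lattice $L$ is determined by $L/L\pi^k$, and for complete $R$ this quotient is indecomposable whenever $L$ is.

Gregory \cite[3.4, 3.5]{G} proved the following extension to infinitely generated modules. A module $M$ is called $R$-reduced if $\bigcap_nM\pi^n=0$.

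\medskip\noindent
{\bfseries Theorem \ref{iso}.} \textit{For $k\geq k_0+1$, two $R$-reduced $R$-torsion-free pure-injective $\Lambda$-modules $M$ and $N$ with $M/M\pi^k\cong N/N\pi^k$ are isomorphic.}

\medskip\noindent
{\bfseries Theorem \ref{ind}.} \textit{For $k\geq k_0+1$, the quotient $N/N\pi^k$ of an indecomposable $R$-reduced $R$-torsion-free pure-injective $\Lambda$-module $N$ is indecomposable.}

\medskip

The difficulty is to lift, approximately, a homomorphism $M/M\pi^k\to N/N\pi^k$. In \cite[3.2]{G}, $M$ is written as a direct limit of lattices, a lift is chosen on each lattice, and the lifts are made compatible by solving an infinite system of pp conditions in $N$. The same method is used in \cite[Section 2]{G2} for a related theorem on interpretation functors.

In section \ref{S-Maranda} we show that no compatibility needs to be arranged. The required lifts are the sections of an exact sequence $0\to N\to E\to M\to0$. Having a lift on each lattice in $M$ makes this sequence pure, so it splits. The two theorems then follow in a few lines.

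The ingredients are not new. The computation on a single lattice is the classical one behind \cite[30.14]{CR}, and the plan of first lifting and then inverting is the one followed in \cite{G}. The passage from finitely generated submodules to the whole module is a standard use of purity. Compare Auslander's theorem that $\Ext^1(-,N)$ turns direct limits into inverse limits for pure-injective $N$ \cite[I.10.1]{Aus}, and Herzog's phantom morphisms \cite{Hph}, of which multiplication by $\pi^{k_0}$ on $M$ is an example.

Sections \ref{S-hulls} and \ref{S-duality} treat the two other principal results of \cite{G}. The first is \cite[3.8]{G}, whose original proof depends on a comparison of lattices of pp formulas from \cite{GLT}. We obtain it by applying the lifting to the cokernel of the hull.

\medskip\noindent
{\bfseries Theorem \ref{hull}.} \textit{For $k\geq k_0+1$, reduction modulo $\pi^k$ takes the pure-injective hull of an $R$-torsion-free $\Lambda$-module $M$ to the pure-injective hull of $M/M\pi^k$.}

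\medskip

The second is \cite[5.19]{G}: for an order over a Dedekind domain, the torsion-free parts of the right and left Ziegler spectra have isomorphic lattices of open sets, compatibly with the usual duals of lattices and of simple $Q\Lambda$-modules. The original proof transports Herzog's elementary duality \cite{Hdual} through Maranda's theorem at each prime, and then glues, using the structure of the spectrum and a density argument. Our proof, in \ref{duality}, applies elementary duality to the sequence $0\to M\to QM\to QM/M\to0$ and treats all primes at once. The idea of passing from $M$ to $QM/M$ goes back to Harrison \cite{Har} and Matlis \cite{Mat}.

No result of \cite{G} or \cite{GLT} is used in the proofs of these theorems. References to \cite{G} follow the numbering of the preprint of December 2018.

\section{Preliminaries}

Let $R$ be a Dedekind domain, not a field, with fraction field $Q$. By an \textbf{$R$-order} we mean an $R$-algebra $\Lambda$ whose underlying $R$-module is finitely generated and torsion-free. Modules are right modules unless we say otherwise. The classes of $R$-torsion-free right and left $\Lambda$-modules are denoted $\Tf_\Lambda$ and ${}_\Lambda\Tf$, and their finitely generated members are the \textbf{$\Lambda$-lattices}. We view an $R$-torsion-free module $M$ inside $QM:=Q\otimes_RM$.

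An exact sequence $0\to A\to B\to C\to0$ is \textbf{pure} if every homomorphism from a finitely presented module to $C$ lifts to $B$. Equivalently, the sequence stays exact on tensoring with any module. A module $A$ is \textbf{pure-injective} if every such pure sequence splits. The proof of Maranda's theorem needs two standard facts.

\begin{enumerate}[(P1)]
\item A pure-injective module $N$ is algebraically compact \cite[4.3.11]{PSL}. In particular, for $\pi\in R$, any descending chain of cosets $x_n+N\pi^n$ has non-empty intersection.
\item An indecomposable pure-injective module has a local endomorphism ring \cite[4.3.43]{PSL}.
\end{enumerate}

The rest of this section is for sections \ref{S-hulls} and \ref{S-duality} only. A class of modules is a \textbf{definable subcategory} if it is closed under products, direct limits and pure submodules. Such a class is also closed under direct sums and direct summands, and $\Tf_\Lambda$ is an example. A \textbf{pure-injective hull} of $M$ is a pure embedding $u:M\to H$ such that $H$ is pure-injective and no proper direct summand of $H$ contains $u(M)$.

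\begin{enumerate}[(P1),start=3]
\item If $u:M\to H$ is a pure-injective hull, then every $f\in\End H$ with $fu=u$ is an automorphism \cite[Section 4.3.3]{PSL}, and $H$ belongs to every definable subcategory containing $M$ \cite[3.4.8]{PSL}.
\item A module $N$ is pure-injective if and only if, for every set $I$, the summation map $N^{(I)}\to N$ extends to $N^I$ \cite[7.1]{JL}.
\end{enumerate}

The isomorphism classes of indecomposable pure-injectives in $\Tf_\Lambda$ form the space $\Zg^{tf}_\Lambda$, the \textbf{torsion-free part of the Ziegler spectrum}. The rule $\X\mapsto\X\cap\Zg^{tf}_\Lambda$ is an isomorphism from the ordered set of definable subcategories contained in $\Tf_\Lambda$ to the ordered set of closed subsets of this space \cite[Section 5.1]{PSL}. The left-hand version of the space is denoted ${}_\Lambda\Zg^{tf}$.

The $R$-module $Q/R$ is an injective cogenerator. Put $M^+:=\Hom_R(M,Q/R)$, so that $(-)^+$ is exact and exchanges right and left $\Lambda$-modules. We use elementary duality in the following form.

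\begin{theorem}[{\cite[6.6]{Hdual}, \cite[1.3.15 and Section 3.4.2]{PSL}}]\label{elementary}
There is an inclusion-preserving operation $D$, exchanging definable subcategories of right and of left $\Lambda$-modules, such that on either side $DD\X=\X$ and
\[M\in\X\iff M^+\in D\X.\]
\end{theorem}

\section{Maranda's functor}\label{S-Maranda}

In this section and the next, $R$, $\pi$, $\Lambda$ and $k_0$ are as in the first paragraph of the introduction, and $k\geq k_0+1$ is fixed. A bar denotes reduction modulo $\pi^k$, whether of a module, an element or a homomorphism.

\begin{proposition}\label{lift}
Let $M,N\in\Tf_\Lambda$ with $N$ pure-injective, and let $g:\ov M\to\ov N$ be a homomorphism. There is a homomorphism $f:M\to N$ such that $\ov f-g$ has image in $\ov N\pi^{k-k_0}$.
\end{proposition}

\begin{proof}
Consider the module
\[E:=\{(m,n)\in M\oplus N \mid \ov n-g(\ov m)\in\ov N\pi^{k-k_0}\}.\]
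The projection $E\to M$ is surjective, and its sections are the graphs of the homomorphisms we want. Its kernel $N\pi^{k-k_0}\cong N$ is pure-injective, so it suffices to show that
\[0\to N\pi^{k-k_0}\to E\to M\to0\]
is pure. The image of a finitely presented module in $M$ is a lattice. It is therefore enough to find a section over each lattice $L\subseteq M$.

Choose a surjection $p:F\to L$ with $F$ free of finite rank. As $\ker p$ is a lattice, $\pi^{k_0}$ annihilates the last term of the exact sequence
\[\Hom(L,F)\to\Hom(L,L)\to\Ext^1(L,\ker p).\]
So there is $q:L\to F$ with $pq=\pi^{k_0}1_L$. As $F$ is free, the composite $F\to L\to\ov M\xrightarrow{g}\ov N$ lifts to some $t:F\to N$. If $m\in L$ and $\ov n=g(\ov m)$, then
\[tq(m)-n\pi^{k_0}\in N\pi^k.\]
In particular $tq(L)\subseteq N\pi^{k_0}$. Since $N$ is $R$-torsion-free, $tq=\pi^{k_0}h$ for a homomorphism $h:L\to N$, and cancelling $\pi^{k_0}$ gives $h(m)-n\in N\pi^{k-k_0}$. Thus $m\mapsto(m,h(m))$ is a section over $L$.
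\end{proof}

Say that $f:M\to N$ \textbf{approximates} $g:\ov M\to\ov N$ if the two induce the same map $M/M\pi\to N/N\pi$. Since $k-k_0\geq1$, the homomorphism $f$ in \ref{lift} approximates $g$.

\begin{lemma}\label{unit}
Let $N$ be $R$-reduced and pure-injective. Any $f\in\End N$ which induces the identity on $N/N\pi$ is an automorphism.
\end{lemma}

\begin{proof}
Put $h:=1-f$, so that $h^n(N)\subseteq N\pi^n$ for all $n$. If $f(x)=0$ then $x=h^n(x)\in N\pi^n$ for all $n$, so $x=0$. Given $y\in N$, put $x_n:=y+h(y)+\dots+h^{n-1}(y)$. The cosets $x_n+N\pi^n$ descend, so by (P1) they have a common element $x$. From $f(x_n)=y-h^n(y)$ we get $f(x)-y\in N\pi^n$ for all $n$, so $f(x)=y$.
\end{proof}

\begin{theorem}\label{iso}
Two $R$-reduced pure-injective modules $M,N\in\Tf_\Lambda$ with $\ov M\cong\ov N$ are isomorphic.
\end{theorem}

\begin{proof}
Let $g:\ov M\to\ov N$ be an isomorphism. By \ref{lift}, there are approximations $f$ of $g$ and $f'$ of $g^{-1}$. Both $f'f$ and $ff'$ induce the identity modulo $\pi$, so both are automorphisms by \ref{unit}. Hence $f$ is an isomorphism.
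\end{proof}

\begin{theorem}\label{ind}
For every indecomposable $R$-reduced pure-injective $N\in\Tf_\Lambda$, the module $\ov N$ is indecomposable.
\end{theorem}

\begin{proof}
As $N$ is non-zero and $R$-reduced, $\ov N\neq0$. Let $\ov N=X\oplus Y$. By \ref{lift}, some $f\in\End N$ approximates the projection onto $X$, and then $1-f$ approximates the projection onto $Y$. By (P2), one of $f$ and $1-f$ is an automorphism, and by symmetry we may suppose that $f$ is. The projection onto $X$ then induces a surjective endomorphism of $N/N\pi=X/X\pi\oplus Y/Y\pi$. So $Y=Y\pi$, and hence $Y=Y\pi^k=0$.
\end{proof}

\section{Pure-injective hulls}\label{S-hulls}

The module $M$ in the next theorem need not be $R$-reduced.

\begin{theorem}\label{hull}
For any pure-injective hull $u:M\to H$ of a module $M\in\Tf_\Lambda$, the map $\ov u:\ov M\to\ov H$ is a pure-injective hull of $\ov M$.
\end{theorem}

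\begin{proof}
For every left $\ov\Lambda$-module $Z$ we have $\ov u\otimes_{\ov\Lambda}Z=u\otimes_\Lambda Z$, so $\ov u$ is a pure embedding. Reduction modulo $\pi^k$ commutes with direct sums and products, so $\ov H$ is pure-injective by (P4). It remains to prove minimality.

Let $p:H\to C$ be the cokernel of $u$. By (P3), $H$ is $R$-torsion-free. Since $u$ is pure, so is $C$: if $xr\in u(M)$ with $0\neq r\in R$, then $xr=u(m)r$ for some $m\in M$, and so $x=u(m)$.

Suppose that $\ov H=X\oplus Y$ with $\ov u(\ov M)\subseteq X$. The projection onto $Y$ vanishes on $\ov u(\ov M)$, so it equals $g\ov p$ for some $g:\ov C\to\ov H$. By \ref{lift}, some $h:C\to H$ approximates $g$. Now $(1-hp)u=u$, so $1-hp$ is an automorphism by (P3). It approximates the projection onto $X$. As in the proof of \ref{ind}, this forces $Y=0$.
\end{proof}

\section{Duality}\label{S-duality}

We now allow $R$ to be any Dedekind domain which is not a field. Of the $R$-order $\Lambda$ we ask only that $Q\Lambda$ be semisimple, which includes the separable case. Everything below applies equally with left and right exchanged.

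\begin{definition}
For a definable subcategory $\X\subseteq\Tf_\Lambda$, put
\[d\X:=\{N\in{}_\Lambda\Tf\mid QN\in D\X\text{ and }QN/N\in D\X\}.\]
\end{definition}

A left $Q\Lambda$-module thus lies in $d\X$ exactly when it lies in $D\X$. The next lemma allows $QN$ to be replaced by a larger module.

\begin{lemma}\label{ambient}
Let $V$ be a left $Q\Lambda$-module in $D\X$, and let $N$ be a $\Lambda$-submodule of $V$. Then $N\in d\X$ if and only if $V/N\in D\X$.
\end{lemma}

\begin{proof}
By semisimplicity, $V=QN\oplus W$ for some $W$. Both summands lie in $D\X$, and $V/N\cong(QN/N)\oplus W$.
\end{proof}

For $M\in\Tf_\Lambda$, put $M^\vee:=(QM/M)^+$. Dualising $0\to M\to QM\to QM/M\to0$ gives an exact sequence
\begin{equation}\label{seq}
0\to M^\vee\to(QM)^+\to M^+\to0,
\end{equation}
whose middle term is a left $Q\Lambda$-module.

\begin{proposition}\label{involution}
The class $d\X$ is a definable subcategory, and $dd\X=\X$. Moreover, $M\in\X$ implies $M^\vee\in d\X$.
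\end{proposition}

\begin{proof}
We have $QN=Q\otimes_RN$ and $QN/N=(Q/R)\otimes_RN$. Tensoring over $R$ preserves direct limits and pure embeddings of $\Lambda$-modules, so $d\X$ is closed under direct limits and pure submodules. If $N_i\in d\X$ for $i\in I$, then $V:=\prod_iQN_i$ and $V/\prod_iN_i\cong\prod_i(QN_i/N_i)$ lie in $D\X$. So $\prod_iN_i\in d\X$ by \ref{ambient}. Hence $d\X$ is definable.

Let $M\in\Tf_\Lambda$. The module $QM$ is the directed union of the submodules $Mr^{-1}\cong M$ with $0\neq r\in R$, so $M\in\X$ implies $QM\in\X$. Therefore
\begin{align*}
M\in\X
&\iff QM,\ M\in\X\\
&\iff (QM)^+,\ M^+\in D\X &&\text{by \ref{elementary}}\\
&\iff (QM)^+,\ M^\vee\in d\X &&\text{by \ref{ambient} and \eqref{seq}}\\
&\iff QM,\ QM/M\in D(d\X) &&\text{by \ref{elementary}}\\
&\iff M\in dd\X.
\end{align*}
This proves both remaining assertions.
\end{proof}

For a maximal ideal $P$ of $R$, write $\widehat R_P$ and $\widehat\Lambda_P$ for the $P$-adic completions. Put $L^\dagger:=\Hom_{\widehat R_P}(L,\widehat R_P)$ for a $\widehat\Lambda_P$-lattice $L$, and $S^*:=\Hom_Q(S,Q)$ for a simple $Q\Lambda$-module $S$. Indecomposable $\widehat\Lambda_P$-lattices and simple $Q\Lambda$-modules are regarded, by restriction to $\Lambda$, as points of the spectrum.

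\begin{theorem}\label{duality}
There is an isomorphism $d$ from the lattice of open subsets of $\Zg^{tf}_\Lambda$ to the lattice of open subsets of ${}_\Lambda\Zg^{tf}$ such that, for each open set $U$,
\begin{enumerate}
\item an indecomposable right $\widehat\Lambda_P$-lattice $L$ lies in $U$ if and only if $L^\dagger\in dU$, and
\item a simple right $Q\Lambda$-module $S$ lies in $U$ if and only if $S^*\in dU$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operation $\X\mapsto d\X$ preserves inclusion. By \ref{involution} and its left-hand version, it is an order isomorphism between the definable subcategories contained in $\Tf_\Lambda$ and those contained in ${}_\Lambda\Tf$. Passing to closed sets and then to their complements gives the isomorphism of lattices. It suffices to check (1) and (2) with a definable subcategory $\X$ in place of $U$.

(1) Let $E_P\cong\widehat R_P\otimes_RQ/R$ be the $P$-primary component of $Q/R$. Its endomorphism ring is $\widehat R_P$, and $QL/L\cong L\otimes_{\widehat R_P}E_P$. Any $R$-linear map from this $P$-primary module to $Q/R$ lands in $E_P$ and is $\widehat R_P$-linear. Hence
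\[L^\vee\cong\Hom_{\widehat R_P}(L\otimes_{\widehat R_P}E_P,E_P)\cong\Hom_{\widehat R_P}(L,\widehat R_P)=L^\dagger.\]
By \ref{involution}, $L\in\X$ implies $L^\dagger\in d\X$. In the same way, $L^\dagger\in d\X$ implies $L\cong L^{\dagger\dagger}\in dd\X=\X$.

(2) The module $S^+\cong\Hom_Q(S,Q^+)$ is a non-empty direct sum of copies of $S^*$. So $S\in\X$ if and only if $S^*\in D\X$. As $S^*$ is a $Q\Lambda$-module, this holds if and only if $S^*\in d\X$.
\end{proof}

\begin{remark}
For separable $Q\Lambda$, our map $d$ is the one constructed in \cite[Section 5]{G}. This comparison, which is not needed above, can be seen as follows. Write $d'$ for that map, viewed as an operation on definable subcategories. It is an inclusion-preserving involution and satisfies (2). Every point $N$ of ${}_\Lambda\Zg^{tf}$ other than the simple $Q\Lambda$-modules is a reduced module over some localisation $\Lambda_P$. By construction, with $k$ greater than the constant $k_0$ of $\Lambda_P$, such a point lies in $d'\X$ exactly when $(N/P^kN)^+$ lies in the definable subcategory generated by the quotients $M/MP^k$ of the $\Lambda_P$-modules $M\in\X$.

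If $N\in d\X$, then $N^\vee\in\X$ and $N^\vee/N^\vee P^k\cong(N/P^kN)^+$, so $N\in d'\X$. Thus $d\X\subseteq d'\X$, on either side. In particular $\X=dd\X\subseteq d'd\X$, and applying $d'$ gives $d'\X\subseteq d\X$.
\end{remark}

\end{document}
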